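\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cFM}{{\mathcal{FM}}}
\newcommand{\cFMf}{{\mathcal{FM}_{\mathrm{fin}}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
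\newcommand{\T}{{\mathbb T}}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\newcommand{\sh}{{$^*$-ho\-mo\-mor\-phism}}

\title{Choquet simplices as fibres over factorizable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Tracial states on $M_n(\C) *_\C M_n(\C)$ parametrize the factorizable quantum channels on $M_n(\C)$, and every metrizable Choquet simplex is known to be a face of this trace simplex. We prove that, for $n \ge 6$, the face can be taken to be the set of all traces that give rise to a single extremal channel. The construction also controls the von Neumann algebras generated by these traces. It follows that the channels with finite dimensional ancilla are not dense among the factorizable ones, for any $n \ge 6$. We also show that they form a closed set only when $n \le 2$.
\end{abstract}

\section{Introduction}

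\noindent A quantum channel $T$ on $M_n(\C)$ is \emph{factorizable}, in the sense of Anantharaman-Delaroche, \cite{AD}, if $T(x) = (\mathrm{id}_n \otimes \tau_N)(U(x \otimes 1)U^*)$, for some tracial von Neumann algebra $(N,\tau_N)$, the \emph{ancilla}, and some unitary $U \in M_n(N)$, see \cite{HM11}. Let $\cFM(n)$ be the set of these channels, and let $\cFMf(n)$ be the set of those that have a finite dimensional ancilla. Musat and R\o rdam, \cite{MR}, constructed a continuous affine surjection $\Phi$ from the trace simplex of $\cA_n := M_n(\C) *_\C M_n(\C)$ onto $\cFM(n)$, which records the second order moments of a trace. They proved that $\Phi$ maps the hyperlinear traces onto the closure of $\cFMf(n)$, and that every metrizable Choquet simplex is a face of $T(\cA_n)$, for $n \ge 3$, \cite[Theorem 3.9]{MR}. Their question whether $T(\cA_n)$ is the Poulsen simplex was answered in the affirmative by Orovitz, Slutsky and Vigdorovich, \cite{OSV}, for $n \ge 4$, and by Ioana, Spaas and Vigdorovich, \cite{ISV}, for all $n \ge 2$.

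These results identify $T(\cA_n)$ as a convex set, but they do not tell which of its faces are visible to $\Phi$, whose range is finite dimensional. We show in Theorem~\ref{thm:main} and Corollary~\ref{cor:simplex} that, for $n \ge 6$, \emph{every metrizable Choquet simplex is affinely homeomorphic to the fibre $\Phi^{-1}(T)$ over an extreme point $T$ of $\cFM(n)$}. Such a fibre is a closed face, determined by the $n^4$ entries of the Choi matrix of $T$. More precisely, we realize as a fibre the trace simplex of any separable unital \Cs{} with a real structure, preserving the associated von Neumann algebras up to tensoring with the hyperfinite II$_1$-factor $\cR$. If a fixed finite set of higher moments is allowed, then all simplices occur for every $n \ge 2$, see Corollary~\ref{cor:alln}.

There are consequences for ancillas. By \cite{HM15} and the negative solution of the Connes Embedding Problem, \cite{MIP}, the set $\cFMf(n)$ fails to be dense in $\cFM(n)$ for large $n$. The best explicit bound that we know of is $n \ge 17$. It follows from the recent counterexample with eight projections of Gao, Yu and Zhi, \cite{GYZ}, by the passage from $m$ projections to $2m+1$ unitaries in \cite{MR2}. We obtain non-density for all $n \ge 6$. Further, $\cFMf(n)$ was shown to be non-closed for $n \ge 11$ in \cite{MR2}, and the work of Mori, \cite{Mori}, lowers this to $n \ge 8$, see also the survey \cite{Musat}. Theorem~\ref{thm:three} gives the optimal range $n \ge 3$. We do not know whether Theorem~\ref{thm:main}, or non-density, holds for $n = 3,4,5$. Both fail for $n=2$.

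The closest precedent for Theorem~\ref{thm:main} is due to Chen and Zhao, \cite{CZ}. They realize the traces on a \Cs{} with a \emph{finite} real presentation as the traces implementing one synchronous correlation, whose size depends on the presentation. Correlations of bounded size that carry an unbounded amount of information appear in \cite{FMS} and \cite{GYZ}. Our proof has three parts. In Section~\ref{sec:faces} we find a face of $\cFM(n)$ on which quadratic relations between unitaries can be imposed. In Section~\ref{sec:six} we use it to encode an arbitrary finite graph in dimension six, storing the graph in a periodic orbit of the map $z \mapsto z^2$. In Section~\ref{sec:fibres} we encode a separable \Cs{} by a finite graph and one real number.

\section{Faces of $\cFM(n)$ and Hessenberg unitaries} \label{sec:faces}

\noindent A tracial von Neumann algebra $N$ comes with a normal faithful tracial state $\tau_N$, and we write $\langle a,b \rangle = \tau_N(b^*a)$. Let $\iota_1,\iota_2$ be the canonical inclusions of $M_n(\C)$ into $\cA_n$. A unitary $U = (u_{ij})$ in $M_n(\cB)$, where $\cB$ is a unital \Cs, defines a \sh{} $\pi_U \colon \cA_n \to M_n(\cB)$ by
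$$\pi_U(\iota_1(x)) = U(x \otimes 1)U^*, \qquad \pi_U(\iota_2(x)) = x \otimes 1.$$
Its image is generated by $M_n(\C)$ and the elements $1 \otimes u_{ij}u_{k\ell}^*$. Hence $\pi_U$ is surjective if the entries of $U$ generate $\cB$ and one of them is a non-zero scalar.

If $\cB = N$ is a tracial von Neumann algebra, we call $U$ a \emph{model} of the trace $\tau = (\tr_n \otimes \tau_N) \circ \pi_U$, and of the channel $\Phi(\tau)$, which is given by
\begin{equation} \label{eq:Phi}
\Phi(\tau)(e_{j\ell}) = \sum_{i,k=1}^n \langle u_{ij}, u_{k\ell} \rangle \, e_{ik}.
\end{equation}
Every trace on $\cA_n$ has a model, because any two unital embeddings of $M_n(\C)$ into a finite von Neumann algebra are unitarily equivalent. By \cite[Proposition 3.2]{MR},
\begin{equation} \label{eq:MR}
\Phi(T_{\mathrm{fin}}(\cA_n)) = \cFMf(n), \qquad \Phi(T_{\mathrm{hyp}}(\cA_n)) = \overline{\cFMf(n)}.
\end{equation}
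Here $T_{\mathrm{fin}}$ and $T_{\mathrm{hyp}}$ consist of the traces $\tau$ for which $\pi_\tau(\cA_n)''$ is finite dimensional, respectively, has a trace-preserving embedding into $\cR^\omega$.

By a \emph{moment} we mean a real constant plus the real part of a linear combination of the numbers $\langle u_{ij}, u_{k\ell} \rangle$. By \eqref{eq:Phi}, this is the same as a real affine function of the channel. If a moment is non-negative on a closed face of $\cFM(n)$, then its zero set in that face is again a closed face, possibly empty. When passing to this smaller face, we say that we \emph{impose} the resulting condition on the models. In particular, we can impose any linear relation between the entries, by using the square of its $2$-norm. Note also that $\pi_U$ does not change if all entries of $U$ are multiplied on the right by the same unitary. Thus an entry that is known to be a multiple of a unitary can be \emph{normalized} to be a scalar.

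\begin{remark} \label{rem:padding}
Suppose that a fixed multiple $a$ of a fixed entry is unitary in all models of a closed face $\cF$ of $\cFM(n)$, and let $n' > n$. The unitaries $U \oplus \mathrm{diag}(a,\dots,a)$, where $U$ is a model of a channel in $\cF$, are then the models of a closed face $\cF'$ of $\cFM(n')$. Indeed, this shape is given by linear relations, and the channel of the upper block depends affinely on the whole channel. In both dimensions, the traces correspond to the joint $^*$-distributions of the entries of $U$, normalized so that $a=1$. Hence $\cF'$ is a copy of $\cF$ with the same fibres, and the von Neumann algebras of the traces change from $M_n(N)$ to $M_{n'}(N)$, where $N$ is generated by the entries.
\end{remark}

\noindent Let $F = G_1G_2 \cdots G_{n-1} \in M_n(\R)$, where $G_j$ is the rotation by $\pi/6$ in the coordinates $j,j+1$. Then $F$ is an orthogonal Hessenberg matrix, with $F_{ij} \ne 0$ if and only if $i \le j+1$. We impose $u_{ij}=0$, for $i > j+1$, and write $u_{ij} = F_{ij}x_{ij}$, for $i \le j+1$.

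For a square matrix $X$ over $N$, let $\delta(X) = (\mathrm{Tr} \otimes \tau_N)(\log |X|) \in [-\infty,\infty)$ be the logarithm of its unnormalized Fuglede--Kadison determinant. If $X$ is triangular, then $\delta(X) = \sum_j \delta(X_{jj})$, see \cite{HS}.

\begin{lemma} \label{lm:Hess} Let $U = (F_{ij}x_{ij})$ be a unitary in $M_n(N)$.
\begin{enumerate}
\item If $x_{j+1,j}$ is unitary, for all $j<n$, then there are unitaries $r_i,c_j \in N$, with $r_1=1$, such that $x_{ij} = r_ic_j$, for all $i \le j+1$.
\item $\delta(x_{1n}) = \sum_{j<n} \delta(x_{j+1,j})$.
\end{enumerate}
\end{lemma}

\begin{proof} (i). Suppose that $r_1,\dots,r_j$ and $c_1,\dots,c_{j-1}$ have been found, so that the first $j-1$ columns have the desired form. The vector $(r_i^*u_{ij})_{i \le j} \in N^j$ is then orthogonal to the first $j-1$ columns of $F$, whose orthogonal complement in $\C^j$ is spanned by $(F_{ij})_{i \le j}$. Hence $x_{ij} = r_ic_j$, for $i \le j$, for some $c_j \in N$. Since $\sum_i u_{ij}^*u_{ij}=1$, and $x_{j+1,j}$ is unitary (if $j<n$), we get $c_j^*c_j=1$. Thus $c_j$ is unitary, and if $j<n$ we set $r_{j+1} = x_{j+1,j}c_j^*$.

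(ii). Delete the last column of $U$. Let $b$ be the first row of what remains, and let $L$ be the triangular matrix formed by the other rows. Then $L^*L = 1-b^*b$ and $u_{1n}u_{1n}^* = 1-bb^*$. The powers $(b^*b)^m$ and $(bb^*)^m$, $m \ge 1$, have the same trace, so the power series of $\log(1-t)$ gives $\delta(u_{1n}) = \delta(L) = \sum_{j<n} \delta(u_{j+1,j})$. Now subtract the same identity for $F$.
\end{proof}

\begin{proposition} \label{prop:Hess} For $n \ge 3$, there is a closed face of $\cFM(n)$ on which $x_{1n}$ is unitary, and whose models with $x_{1n}=1$ are precisely the matrices $(F_{ij}r_ic_j)$, where $r_i,c_j$ are unitaries and $r_1=r_n=c_n=1$.
\end{proposition}

\begin{proof} Impose $x_{n,n-1} = x_{1,n-1}$ and $x_{nn} = x_{1n}$, and call these two elements $a$ and $b$. The first and the last row are orthogonal, both in $U$ and in $F$, which gives $aa^*=bb^*$. As $F_{n,n-1}^2aa^* + F_{nn}^2bb^*=1$, we see that $b = x_{1n}$ is unitary. Every $x \in N$ satisfies $\|x\|_2^2 \ge 1+2\delta(x)$, with equality only if $x$ is unitary. Hence $\sum_{j<n} \|x_{j+1,j}\|_2^2 \ge n-1$, by Lemma~\ref{lm:Hess}~(ii), with equality if and only if all $x_{j+1,j}$ are unitary. Impose equality, and apply Lemma~\ref{lm:Hess}~(i). Conversely, each matrix in the statement is unitary and satisfies the imposed conditions.
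\end{proof}

\noindent Lemma~\ref{lm:Hess} is already enough to decide when $\cFMf(n)$ is closed. As in \cite{Mori}, the obstruction is an irrational phase.

\begin{theorem} \label{thm:three} For each $n \ge 3$, there is an extreme point $T$ of $\cFM(n)$ such that $\Phi^{-1}(T)$ consists of one trace $\tau$, and $\pi_\tau(\cA_n)'' \cong \cR$. Consequently, $\cFMf(n)$ is closed if and only if $n \le 2$.
\end{theorem}

\begin{proof} By Remark~\ref{rem:padding}, it suffices to find $T$ for $n=3$. Fix $\lambda \in \T$ that is not a root of unity, and impose
$$x_{11} = x_{32} =: a, \qquad x_{21}=x_{33} =: b, \qquad x_{13} = \lambda x_{22}.$$
The first column and the last row of $U$ give
$$3(a^*a-1) = -(b^*b-1), \qquad aa^*-1 = -3(bb^*-1).$$
Since $\|x^*x-1\|_2 = \|xx^*-1\|_2$, for all $x \in N$, both $a$ and $b$ are unitary. Normalize so that $a=1$, and apply Lemma~\ref{lm:Hess}~(i). With $c = c_2$, we find $c_1=1$, $r_2=b$, $r_3=c^*$ and $c_3=cb$, and the remaining relation reads $cb = \lambda bc$. Conversely, any two such unitaries $b,c$ give a model. The preimage of our face is therefore the set of traces that factor through a surjection of $\cA_3$ onto the $3 \times 3$ matrices over an irrational rotation algebra. This algebra has a unique trace, which generates $\cR$, so the face is a single point $T$.

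By \eqref{eq:MR}, $T$ lies in the closure of $\cFMf(n)$, but not in $\cFMf(n)$. For $n=2$, every unital channel is a convex combination of automorphisms, \cite{Kum}, so $\cFMf(2) = \cFM(2)$.
\end{proof}

\section{Orthogonality relations in dimension six} \label{sec:six}

\noindent Throughout this section, $G$ is a finite simple graph with non-empty vertex set $V$, and $z_a$, $a \in V$, are roots of unity whose orders are distinct odd primes. Let $\cC_G$ be the universal unital \Cs{} generated by projections $p_a$, $a \in V$, such that $p_ap_b=0$ whenever $a$ and $b$ are adjacent. We shall realize $T(\cC_G)$ as the preimage of a face of $\cFM(6)$.

We begin by storing $G$ in a binary sequence. For a sequence $\alpha = (\alpha_j)$ of period $k$, write $\widehat\alpha(z) = \sum_{j=0}^{k-1} \alpha_jz^j$.

\begin{lemma} \label{lm:word} There are a root of unity $\zeta$ and a $\{0,1\}$-valued sequence $\varepsilon = (\varepsilon_j)_{j \ge 0}$ of minimal period $k \ge 2$, such that $\xi_j = \zeta^{\varepsilon_0+\dots+\varepsilon_{j-1}}$ has period $k$, and:
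\begin{enumerate}
\item The $k$th roots of unity at which $\widehat\xi$ vanishes are precisely the $z_a$, $a \in V$.
\item For $a \ne b$, the number $\widehat\varepsilon(z_a\bar z_b)$ is strictly positive if $a,b$ are adjacent, and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof} Let $m$ be the product of the orders of the $z_a$, let $\zeta = e^{2\pi i/m}$, and let $\Omega$ be the set of $m$th roots of unity other than $1$. Call a finite binary word $W = \varepsilon_0 \cdots \varepsilon_{\ell-1}$ admissible if $m$ divides both $\ell$ and $\sum_j \varepsilon_j$. Associate to it the pair $\big(\sum_{j<\ell} \varepsilon_jz^j, \sum_{j<\ell} \xi_jz^j\big)$ of functions of $z \in \Omega$, and let $\Lambda$ be the set of these pairs. Concatenation of words corresponds to addition, and replacing $W$ by $0W0^{m-1}$ corresponds to multiplication by $z$. Since $-1 = z+\dots+z^{m-1}$ on $\Omega$, the set $\Lambda$ is a group.

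Given $j \ge 1$ and $l \ge 0$, take an admissible word $W_101W_2$, where $W_1$ has length $j-1$ and digit sum $l$, both modulo $m$. Comparing it with $W_110W_2$, we find that
$$\big(z^{j-1}(1-z), \; \zeta^l(\zeta-1)z^j\big) \in \Lambda.$$
Summation over $0 \le l < m$ kills the second component. As $1-z$ is invertible modulo $1+z+\dots+z^{m-1}$, the $\Q$-span of $\Lambda$ contains $(f,0)$, for all $f \in \Q[z]$. It therefore contains $(f,h)$, for all $f \in \Q[z]$ and $h \in \Q(\zeta)[z]$.

Let $f(z)=1$ if $z$ has the same order as $z_a \bar z_b$, for some adjacent $a,b$, and let $f(z)=0$ otherwise. This function on $\Omega$ depends only on the order of $z$, so it is given by a rational polynomial. Note that, for $a \ne b$, the order of $z_a\bar z_b$ determines $\{a,b\}$. Let $h$ be the indicator function of the non-empty set $\Omega \setminus \{z_a : a \in V\}$. Choose an admissible word $W$, of length $\ell$, whose pair is a positive multiple of $(f,h)$. The polynomial $\Pi(z) = \sum_{j<\ell} (\xi_j-1)z^j$ is a positive multiple of $h$ on $\Omega$. In particular, $\Pi \ne 0$, and $W$ contains a $1$.

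Extend $W$ by zeros to length $k=mq$, where $q$ is a large prime, and repeat it periodically. When $k > 2\ell$, the minimal period is $k$. We have $\widehat\xi(1) = k+\Pi(1) \ne 0$, and $\widehat\xi(z) = \Pi(z)$ at all other $k$th roots of unity. Those outside $\Omega$ have order at least $q$, so they are not zeros of $\Pi$ when $q$ is large. This proves (i), and (ii) holds by the choice of $f$.
\end{proof}

\noindent Fix such a sequence, and put $\theta = \exp\big(2\pi i \sum_{j \ge 0} \varepsilon_j2^{-j-1}\big)$. The orbit $\theta_j = D^j\theta$ of $\theta$ under the map $D(z)=z^2$ has $k$ points, none of them real, and $\mathrm{Im}\,\theta_j>0$ if and only if $\varepsilon_j=0$. For $0<r<1$, consider the automorphism $\varphi$ of the unit disc given by
\begin{equation} \label{eq:phi}
\varphi(z) = \frac{\bar\theta z-r}{1-r\bar\theta z}, \qquad \text{so that} \qquad 1+\varphi(z) = \frac{(1-r)(1+\bar\theta z)}{1-r\bar\theta z}.
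\end{equation}
The next lemma is an instance of the locking of periodic orbits known from ergodic optimization, cf.\ \cite{YH}.

\begin{lemma} \label{lm:lock} If $r$ is close enough to $1$, then the uniform measure on the orbit of $\theta$ is the unique maximizer of $\int \re\varphi \, d\mu$ among the $D$-invariant probability measures $\mu$ on $\T$.
\end{lemma}

\begin{proof} Choose $\eta>0$ such that the arcs of radius $2^k\eta$ around the points of the orbit are disjoint, and let $B$ be the open arc of radius $\eta$ around $\theta$. Set $f = \re(1+\varphi)/2$. Then $0 \le f \le 1 = f(\theta)$, so the mean $f_0$ of $f$ over the orbit is at least $1/k$. By \eqref{eq:phi}, the function $f$ and its derivative are bounded outside $B$ by a number $\kappa$ that tends to $0$ as $r \to 1$.

Let $\mu$ be invariant. The measures $D^j_*(\mu|_B)$, $0 \le j<k$, are dominated by $\mu$ and are carried by disjoint arcs. Hence $\nu = \mu - \sum_{j<k} D^j_*(\mu|_B)$ is a positive measure, which vanishes on $B$ and has mass $\gamma = 1-k\mu(B)$. Moreover, $\mu(D^k(B) \setminus B) \le \gamma$. Put $I = \int_B \mathrm{dist}(z,\theta) \, d\mu$, where distance is arc length. From $D^k_*(\mu|_B) \le \mu$ we get $2^kI \le I + 2^k\eta\gamma$, so $I \le 2\eta\gamma$. It follows that
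$$\int f \, d\mu \; \le \; \int_B \sum_{j<k} f(D^jz) \, d\mu + \kappa\gamma \; \le \; kf_0\mu(B) + 2^k\kappa I + \kappa\gamma \; \le \; f_0 - \gamma\Big(\frac1k - \kappa(2^{k+1}\eta+1)\Big).$$
For small $\kappa$, this is less than $f_0$ unless $\gamma=0$. In that case $I=0$, and $\mu$ is the uniform measure on the orbit.
\end{proof}

\begin{proposition} \label{prop:six} There are a closed face $\cF$ of $\cFM(6)$, contained in the face from Proposition~\ref{prop:Hess}, and a surjective \sh{} $\pi \colon \cA_6 \to M_{6k}(\cC_G)$ with the following properties, where $\widetilde\sigma = (\tr_{6k} \otimes \sigma) \circ \pi$, for $\sigma \in T(\cC_G)$.
\begin{enumerate}
\item $\Phi^{-1}(\cF) = \{\widetilde\sigma : \sigma \in T(\cC_G)\}$.
\item $\Phi(\widetilde\sigma)$ depends only on the numbers $\sigma(p_a)$, $a \in V$.
\item $\sum_a \sigma(p_a)$ and $\sum_a z_a\sigma(p_a)$ are affine functions of $\Phi(\widetilde\sigma)$.
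\end{enumerate}
\end{proposition}

\begin{proof} Put $d_j = (1+\varphi(\theta_j))/2$. Then $d_0=1$, and $d_j \to 0$ as $r \to 1$, for $0<j<k$. Fix $r$ such that Lemma~\ref{lm:lock} applies and $\re \widehat d > 0$ on $\T$.

Start from the face in Proposition~\ref{prop:Hess}, and impose $x_{13}=x_{46}$ and $x_{14}=x_{36}$, that is, $c_3=r_4$ and $c_4=r_3$. We rename the unitaries as $(r_i) = (1,w,v,x,g,1)$ and $(c_j) = (y,w',x,v,s,1)$, so that
\begin{equation} \label{eq:six}
(x_{ij}) = \begin{pmatrix}
y & w' & x & v & s & 1 \\
wy & ww' & wx & wv & ws & w \\
 & vw' & vx & v^2 & vs & v \\
 & & x^2 & xv & xs & x \\
 & & & gv & gs & g \\
 & & & & s & 1
\end{pmatrix}.
\end{equation}
We now cut down the face in four steps.

\emph{Step 1.} We have $\varphi(z^2) = \varphi_+(z)\varphi_-(z)$, where $\varphi_\pm(z) = (\lambda z \pm \sqrt r)/(1 \pm \sqrt r\lambda z)$ and $\lambda^2 = \bar\theta$. The maps $\psi_\pm = \varphi_\pm \circ \varphi^{-1}$ are automorphisms of the disc. Impose
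$$y = \psi_+(w), \qquad w' = \psi_-(w)y, \qquad wv=vw'.$$
After multiplication on the left by the invertible denominators, these are linear relations between entries of \eqref{eq:six}. With $u = \varphi^{-1}(w)$, they give $w' = \varphi(u^2)$ and $v^*uv=u^2$. The distribution of $u$ is therefore $D$-invariant. By Lemma~\ref{lm:lock}, applied to the moment $\re\tau_N(w)$, we can impose that it is uniform on the orbit of $\theta$. Then $u = \sum_{j<k} \theta_jq_j$, for projections $q_j$ with sum $1$, and $vq_jv^*=q_{j+1}$, with indices modulo $k$.

\emph{Step 2.} Since $\varphi$ maps the upper half circle onto an arc, there is a fixed self-adjoint linear combination $h$ of $1,w,w^*$ that is invertible and has the same sign as $\mathrm{Im}\,u$. The number $\tau_N(|h|)$ does not depend on the model, so
$$\tau_N(|h|) - \re\tau_N(hs) = \tfrac12 \big\| |h|^{1/2}(s-\mathrm{sign}(h)) \big\|_2^2$$
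is a moment. We impose that it vanishes. Then $e := (1-s)/2 = \sum_{j<k} \varepsilon_jq_j$.

\emph{Step 3.} The unitary $\zeta^{-e}$ is a linear combination of $1$ and $s$, so we can impose $g(v-\zeta^{-e}) = v-\zeta^{-e}$. With $v_1 = v\zeta^e$, this says that $(g-1)(v_1-1)=0$. In other words, the support projection $Q'$ of $g-1$ lies below the projection $Q$ onto the kernel of $v_1-1$. We have $v_1^k=v^k$, because $\xi_k=1$. The projection $Q_0$ onto the kernel of $v^k-1$ commutes with each $q_j$, and $Q = k^{-1}\sum_{i<k} v_1^iQ_0$. As $v_1$ permutes the $q_j$ cyclically, $\tau_N(Q) = \tau_N(Q_0)/k$. Hence
$$\re\tau_N(g) \; \ge \; 1-2\tau_N(Q') \; \ge \; 1-2/k,$$
with equality throughout if and only if $v^k=1$ and $g = 1-2Q$. We impose equality.

Now $u$ and $v$ generate a unital copy of $M_k(\C)$, and we can write $N = M_k(\C) \otimes N_0$, with $u$ diagonal and $v$ the cyclic shift. The vectors $\eta_z = k^{-1/2}(z^{-j})_{j<k}$, where $z^k=1$, form an orthonormal basis of $\C^k$ with $v\eta_z = z\eta_z$. The projection $Q$ is the one onto the span of $(\xi_j)_{j<k}$. At this point $y,w,w',v,s,g$ are fixed scalar matrices.

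\emph{Step 4.} Impose $x^2=1$ and $vx=xv$. Then $P := (1-x)/2 = \sum_z \eta_z\eta_z^* \otimes P_z$, for projections $P_z \in N_0$, and
$$\langle P,Q \rangle = k^{-3} \sum_{z^k=1} |\widehat\xi(z)|^2 \, \tau_N(P_z).$$
We impose that this moment vanishes. By Lemma~\ref{lm:word}~(i), this means that only the projections $P_a := P_{z_a}$, $a \in V$, can be non-zero. Next, let $d = (1+w)/2 = \sum_j d_jq_j$. Both $Pe$ and $dP$ are linear combinations of entries of \eqref{eq:six}. Since $\langle e\eta_{z'},\eta_z \rangle = \widehat\varepsilon(z\bar z')/k$, and similarly for $d$, we get
\begin{equation} \label{eq:energy}
k^3\langle Pe,dP \rangle - k\,\widehat\varepsilon(1)\overline{\widehat d(1)}\,\tau_N(P) \; = \; \sum_{a \ne b} \widehat\varepsilon(z_a\bar z_b) \, \overline{\widehat d(z_a\bar z_b)} \, \|P_aP_b\|_2^2.
\end{equation}
By Lemma~\ref{lm:word}~(ii) and the choice of $r$, the real part of \eqref{eq:energy} is a non-negative moment, and it vanishes if and only if $P_aP_b=0$, for all adjacent $a,b$. Impose this, and call the resulting face $\cF$.

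Let $U$ be the unitary in $M_6(M_k(\cC_G))$ obtained from the scalar matrices above and $P = \sum_a \eta_{z_a}\eta_{z_a}^* \otimes p_a$. Its entries generate $M_k(\cC_G)$, so $\pi = \pi_U$ is surjective. We have shown that every normalized model of a channel in $\cF$ is the image of $U$ under a unital \sh{} $\cC_G \to N_0$. Conversely, every such image satisfies all the imposed conditions. This proves (i).

The entries of \eqref{eq:six} that are not scalar matrices are $x$, $xv=vx$, $xs$ and $wx$. Their inner products with scalar matrices are affine functions of the $\sigma(p_a)$. Their inner products with each other are constant, as $x$ is unitary, with the exception of $\langle xs,wx \rangle$ and its conjugate. These are determined by the others, because the right-hand side of \eqref{eq:energy} is zero. This proves (ii). Finally, the sums in (iii) are $k\tau_N(P)$ and $k\tau_N(vP)$.
\end{proof}

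\section{Trace simplices as fibres} \label{sec:fibres}

\noindent A \emph{symmetry} is a self-adjoint unitary. We say that a unital \Cs{} $\cP$ is \emph{integrally presented} by $b_1,\dots,b_m$ if it is the universal \Cs{} generated by these symmetries subject to finitely many polynomial relations with integer coefficients.

The following proposition is a variant of the main construction in \cite{CZ}, in which only orthogonality relations are allowed. Its proof uses the Mermin--Peres square, \cite{Mermin}, an encoding of conjugation by commutation in the spirit of \cite{Slofstra}, and the graph of a game from \cite{MRV}.

\begin{proposition} \label{prop:graph} Let $\cP \ne 0$ be integrally presented by $b_1,\dots,b_m$, with all $b_\nu \ne -1$. There are an integer $d$ and a finite graph $G$, with a partition of its vertex set $V$ into cliques, such that:
\begin{enumerate}
\item $M_d(\cP)$ is the quotient of $\cC_G$ by the relations that the projections in each of these cliques have sum $1$.
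\item There are affine functions $\ell_a$, $a \in V$, on $\R^m$, among them the functions $t \mapsto (1+t_\nu)/(2d)$, such that $(\tr_d \otimes \sigma)(p_a) = \ell_a(\sigma(b_1),\dots,\sigma(b_m))$, for all $\sigma \in T(\cP)$.
\end{enumerate}
\end{proposition}

\begin{proof} By doubling the relations and adding terms $1-1$, we can write each of them as $\sum_{l=1}^{2^r} \pm w_l=0$, where the $w_l$ are words in the generators and $r \ge 1$ is fixed. Let $d=2^{r+1}$, and write $M_d(\cP) = M_2(\C) \otimes M_2(\C)^{\otimes r} \otimes \cP$. Let $X_i,Z_i$, $0 \le i \le r$, be the Pauli matrices of the factors $M_2(\C)$, and put $e_\pm = (1 \pm Z_0)/2$ and $J = \prod_{i=1}^r (1+X_i)/2$.

Given a relation, let $\Delta = \sum_l \pm e_{ll} \otimes w_l \in M_{2^r}(\cP)$. The relation says that $J\Delta J=0$. Write $\Delta = c_s \cdots c_1$, where each $c_i$ is a symmetry of the form $1+e_{ll} \otimes (b-1)$, with $b \in \{-1,b_1,\dots,b_m\}$. Set $J_0=J$ and $J_i = c_iJ_{i-1}c_i$, so that $JJ_s=0$.

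Each of the following commuting families generates a finite dimensional abelian unital subalgebra of $M_d(\cP)$, which we call a \emph{context}:
\begin{itemize}
\item[(a)] for $i \ne j$, the pairs $(X_i,X_j)$, $(X_i,Z_j)$, $(Z_i,Z_j)$, $(X_iX_j,Z_iZ_j)$ and $(X_iZ_j,Z_iX_j)$;
\item[(b)] for each $\nu$, the families $(b_\nu,X_0,\dots,X_r)$ and $(b_\nu,Z_0,\dots,Z_r)$;
\item[(c)] for each relation, the pair $(J,J_s)$, and all pairs $(J_i,X_0)$, $(J_i,Z_0)$, $(c_i,X_0)$, $(J_{i-1}e_+,J_ie_-)$ and $(c_iX_0, \, J_{i-1}e_+ + J_ie_-)$.
\end{itemize}
The vertices of $G$ are the pairs $(C,q)$, where $q$ is a minimal projection in a context $C$. Two vertices are adjacent if their projections are orthogonal, and there is one clique for each context. Every $J_i$ has trace $2^{-r}$, and an element that anticommutes with $Z_0$ has trace zero. Inspection of the list therefore shows that the trace of any element of a context is an affine function of the $\sigma(b_\nu)$. Together with the contexts (b), this gives (ii).

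Let $\cQ$ be the quotient in (i). The assignment $p_{(C,q)} \mapsto q$ defines a surjection $\cQ \to M_d(\cP)$. In the other direction, $q \mapsto p_{(C,q)}$ defines a unital \sh{} $\psi_C \colon C \to \cQ$, for each context $C$. If $f$ is a projection in $C \cap C'$, then $\psi_C(f)\psi_{C'}(1-f) = 0 = \psi_C(1-f)\psi_{C'}(f)$, so $\psi_C(f) = \psi_{C'}(f)$. We thus have a single map $\psi$ on the union of the contexts, and it suffices to extend $\psi$ to a \sh{} on $M_d(\cP)$.

By (a), the symmetries $x_i = \psi(X_i)$ and $z_i=\psi(Z_i)$ commute when their indices differ. The identity $(X_iX_j)(Z_iZ_j) = -(X_iZ_j)(Z_iX_j)$ gives $x_iz_ix_jz_j = -x_iz_iz_jx_j$, so $x_jz_j=-z_jx_j$. Hence the $x_i,z_i$ generate a copy of $M_d(\C)$, which we identify with the original one. By (b), the symmetries $b'_\nu = \psi(b_\nu)$ commute with this copy, $\psi(J)=J$, and $\psi(c_i)$ is obtained from $c_i$ by substituting $b'_\nu$ for $b_\nu$. By (c), the projections $\psi(J_i)$ commute with $X_0$ and $Z_0$, and $\psi(c_i)X_0$ commutes with $\psi(J_{i-1})e_+ + \psi(J_i)e_-$. This means that $\psi(J_i) = \psi(c_i)\psi(J_{i-1})\psi(c_i)$. The equation $J\psi(J_s)=0$ now says that the $b'_\nu$ satisfy the given relation. We obtain a \sh{} $M_d(\cP) \to \cQ$ that agrees with $\psi$ on the generators of every context.
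\end{proof}

\noindent To pass from finite to infinite presentations, we need finitely many relations that can run an infinite recursion inside a finite von Neumann algebra. A \emph{tower} in $N$ is a triple $(S_0,S_1,H)$ of elements such that, with $p = 1-S_0^*S_0$ and $\rho(X) = S_0XS_0^*+S_1XS_1^*$,
\begin{equation} \label{eq:tower}
S_1^*S_1=S_0^*S_0, \quad S_0^*S_1=0, \quad \rho(1)=1, \quad H=H^*, \quad Hp=p, \quad 2\rho(H)=H.
\end{equation}

\begin{lemma} \label{lm:tower} Towers exist. They all have the same $^*$-distribution, and each generates a copy of $\cR$. Moreover, $H = \sum_{j \ge 0} 2^{-j}p_j$, where the $p_j$ are projections with sum $1$ satisfying $p_0=p$, $\tau_N(p_j)=2^{-j-1}$ and $\rho(p_{j+1})=p_j$.
\end{lemma}

\begin{proof} The $S_i$ are partial isometries with source $1-p$, and $\rho$ restricts to an injective normal unital \sh{} $(1-p)N(1-p) \to N$ that doubles the trace. Hence $\tau_N(p)=1/2$, and $\rho((1-p)1_B(H)) = 1_{2B}(H)$, for each Borel set $B \subseteq \R$. The distribution $\mu$ of $H$ therefore satisfies $\mu(B) = \frac12 1_B(1) + \frac12\mu(2B)$. Iterating this gives the last statement.

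For fixed $j$, the elements $S_{i_1} \cdots S_{i_l}p_j$, $0 \le l \le j$, are partial isometries with source $p_j$, whose ranges are orthogonal and add up to $p_0+\dots+p_j$. They generate a full matrix algebra. The identity $p_j = \sum_i S_ip_{j+1}S_i^*$ embeds this algebra into the next one, in a way that does not depend on the tower, and the union is weakly dense in $W^*(S_0,S_1,H)$. This proves the second statement. For existence, take orthogonal projections $p_j \in \cR$ of trace $2^{-j-1}$, and let $S_0$ and $S_1$ carry $p_{j+1}$ onto the two halves of $p_j$.
\end{proof}

\noindent Given a tower, let $N_0 = \cR' \cap N$, so that $\cR$ and $N_0$ generate $\cR \,\overline{\otimes}\, N_0$, with the product trace. If $X \in N$ commutes with $H$ and $c \in N_0$, we say that $X$ has \emph{value $c$ at level $j$} if $Xp_j=cp_j$. Since $\rho(Xp_{j+1}) = \rho(X)p_j$ and $\rho(cp_{j+1})=cp_j$,
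\begin{equation} \label{eq:shift}
X \text{ has value } c \text{ at level } j+1 \quad \Longleftrightarrow \quad \rho(X) \text{ has value } c \text{ at level } j.
\end{equation}

A \emph{real structure} on a \Cs{} is a conjugate linear $^*$-automorphism of order two.

\begin{proposition} \label{prop:present} Let $\cA$ be a separable unital \Cs{} with a real structure, such that $T(\cA) \ne \emptyset$. There are $\vartheta \in (0,1)$ and a \Cs{} $\cP$, integrally presented by symmetries $b_1 = 1-2E$, $b_2=1-2E'$, $b_3,\dots,b_m$, such that:
\begin{enumerate}
\item Each $\sigma \in T(\cP)$ satisfies $\sigma(E') \ge \sigma(E)^2$, and $\sigma(b_\nu)=0$, for $\nu \ge 3$.
\item There is an affine homeomorphism $\sigma \mapsto \sigma_0$ from $\{\sigma \in T(\cP) : \sigma(E)=\vartheta, \, \sigma(E')=\vartheta^2\}$ onto $T(\cA)$, and $\pi_\sigma(\cP)'' \cong \cR \,\overline{\otimes}\, \pi_{\sigma_0}(\cA)''$.
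\end{enumerate}
\end{proposition}

\begin{proof} We may replace $\cA$ by its tensor product with the CAR algebra, which is singly generated by \cite{OZ}. Then $\cA$ is generated by two contractions $a_1,a_2$ that are fixed by the real structure.

\emph{The number $\vartheta$.} Let $c_1,c_2$ be non-commuting variables. Let $I_1,\dots,I_9$ be the following operations on pairs $(g,h)$ of $^*$-polynomials in $c_1,c_2$:
$$(g,h) \mapsto (gc,h), \;\; c \in \{c_1,c_1^*,c_2,c_2^*,-1,\tfrac12\}; \qquad (g,h) \mapsto (1,h+g), \;\; (g,2h), \;\; (g,0).$$
Let $I_0$ be the identity operation. Consider a $^*$-polynomial $f$ with dyadic rational coefficients such that $\|f(a_1,a_2)\| \le 1$. For suitable $l,l' \ge 0$, the polynomial $2^{-l}f$ is a sum of at most $2^{l'}$ monomials with coefficients $\pm 2^{-l'}$. Starting from $(1,0)$, we can build and add these monomials, double $l$ times to reach $(1,f)$, and return to $(1,0)$. All polynomials met on the way are contractions when evaluated at $(a_1,a_2)$. Doing this for all such $f$ in turn, we get an infinite sequence of operations. Replace each $I_\nu$ by the binary word $10^\nu$, and let $\vartheta$ be the number with the resulting binary expansion. The return to $(1,0)$ may be repeated at will, so there are uncountably many choices, and we can arrange that $\vartheta^2$ is irrational.

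\emph{The algebra $\cP$.} Let $\cP_0$ be the universal unital \Cs{} generated by $S_0,S_1$, by the elements of the list $\cX = (H,c_1,c_2,t,E,E',R,R',K_1,K_2)$, and by elements $A_X,B_X,Y_X$, for $X \in \cX$, subject to \eqref{eq:tower} and the following relations.
\begin{itemize}
\item[(a)] All $X \in \cX$ commute with $H$, and $c_1,c_2,t$ also commute with $S_0,S_1,S_0^*,S_1^*$. Moreover, $t$ is self-adjoint, and $E,E'$ are projections.
\item[(b)] $Rp=tp$, $\;\rho(R)=2R-E$, $\;R'p=t^2p$, and $\rho(R')=2R'-E'$.
\item[(c)] $K_1p=p$, $\;K_2p=0$, and $(\rho(K_1),\rho(K_2)) = \sum_{\nu=0}^9 E_\nu I_\nu(K_1,K_2)$, where
$$E_\nu = E\,\rho(1-E) \cdots \rho^\nu(1-E)\,\rho^{\nu+1}(E), \quad 1 \le \nu \le 9, \qquad E_0 = 1-\sum_{\nu=1}^9 E_\nu.$$
\item[(d)] For $X \in \cX$, the matrix $W_X = \left(\begin{smallmatrix} A_X & Y_X \\ Y_X^* & -B_X \end{smallmatrix}\right)$ is a symmetry, $Y_X$ commutes with $H$, $\;Y_Xp=0$, and $\rho(Y_X) = 2(A_X+B_X-2) - X/16$.
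\end{itemize}
For $S = S_0,S_1$, the matrix $W_S = \left(\begin{smallmatrix} 1-SS^* & S \\ S^* & S^*S-1 \end{smallmatrix}\right)$ is also a symmetry. By (d), every generator is a rational polynomial in the entries of the symmetries $W_X,W_S$. In particular, the generators are bounded, and $\cP_0$ exists. The algebra $\cP = M_2(\C) \otimes M_2(\cP_0)$ is generated by the symmetries $1-2E$ and $1-2E'$, the real Pauli matrices of the two matrix factors, and the matrices $\mathrm{diag}(W,-W)$, where $W$ runs through the $W_X$ and $W_S$. These symmetries are rational $^*$-polynomials in the original generators and the matrix units, and conversely. Hence they present $\cP$ integrally. Each of them, apart from the first two, anticommutes with a symmetry, and so has trace zero.

\emph{Proof of} (i). We identify $T(\cP)$ with $T(\cP_0)$, and work in $N = \pi_\sigma(\cP_0)''$. By (a), $c_1,c_2,t \in N_0$. Since $\tau_N(\rho(R)) = 2\tau_N(R(1-p))$, relation (b) gives $\tau_N(E) = 2\tau_N(tp) = \tau_N(t)$. Likewise, $\tau_N(E') = \tau_N(t^2)$. This proves (i), and shows that the set in (ii) consists of the traces for which $t=\vartheta 1$.

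\emph{Proof of} (ii). Suppose that $t = \vartheta 1$. As $\rho$ is unital and positive, (b) gives $R = \sum_{i \ge 0} 2^{-i-1}\rho^i(E)$, so $0 \le \rho(R) \le 1$. Assume that $R$ has an irrational value $\vartheta_j \in (0,1)$ at level $j$, as it does for $j=0$. Then $0 \le (2\vartheta_j-E)p_j \le p_j$, which forces the projection $E$ to have value $\lfloor 2\vartheta_j \rfloor$ at level $j$. By \eqref{eq:shift}, $R$ has value $2\vartheta_j - \lfloor 2\vartheta_j \rfloor$ at level $j+1$. Thus the values of $E$ are the binary digits of $\vartheta$. In the same way, $E'$ and $R'$ are determined by $\vartheta^2$.

For $\nu \ge 1$, it follows that $E_\nu$ has value $1$ at the levels where a code word for $I_\nu$ begins, and value $0$ elsewhere. By (c) and \eqref{eq:shift}, the values of $(K_1,K_2)$ are the pairs produced by our sequence of operations, evaluated at $c_1,c_2 \in N_0$. Hence $\|f(c_1,c_2)\| \le \|K_2\|$, for every $f$ considered above. By scaling and continuity,
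$$\|f(c_1,c_2)\| \le 2\|K_2\| \, \|f(a_1,a_2)\|,$$
for all $^*$-polynomials $f$ with real coefficients. For two such polynomials, the real structure gives $\|f_j(a_1,a_2)\| \le \|(f_1+if_2)(a_1,a_2)\|$, $j=1,2$. So the estimate holds for complex coefficients, with twice the constant, and $a_i \mapsto c_i$ extends to a unital \sh{} $\cA \to N_0$. Let $\sigma_0$ be its composition with $\tau_N$.

We now know that every $X \in \cX$ has, at each level $j$, a value $x_j$ that is the image of a fixed contraction in $\cA$. In particular, $\|X\| \le 1$. Dropping the subscript $X$ in (d), we get $\|A+B-2\| \le \frac12+\frac1{32}<1$. Since $A,B \le 1$, both $A$ and $B$ are positive, and so $A = (1-YY^*)^{1/2}$ and $B = (1-Y^*Y)^{1/2}$. By \eqref{eq:shift}, $Y$ has the values
\begin{equation} \label{eq:y}
y_0=0, \qquad y_{j+1} = 2\big((1-y_jy_j^*)^{1/2} + (1-y_j^*y_j)^{1/2}-2\big) - x_j/16.
\end{equation}
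All generators are thus given by fixed formulas in the tower and the image of $\cA$. It follows that $N = \cR \,\overline{\otimes}\, \pi_{\sigma_0}(\cA)''$, and that $\sigma_0$ determines $\sigma$.

Conversely, for any $\sigma_0 \in T(\cA)$, the same formulas define elements of $\cR \,\overline{\otimes}\, \pi_{\sigma_0}(\cA)''$ that satisfy all the relations, with $t=\vartheta 1$. Here the recursion \eqref{eq:y} is well defined, because $\|y_j\| \le \frac18$ implies $\|y_{j+1}\| \le 4\|y_j\|^2+\frac1{16} \le \frac18$. Hence $\sigma \mapsto \sigma_0$ is a bijection between compact convex sets. It is affine and continuous, since $\sigma_0(f(a_1,a_2)) = \sigma(f(c_1,c_2))$, for every $^*$-polynomial $f$.
\end{proof}

\noindent We can now prove the main result.

\begin{theorem} \label{thm:main} Let $n \ge 6$, and let $\cA$ be a separable unital \Cs{} with a real structure, such that $T(\cA) \ne \emptyset$. Then there are an extreme point $T$ of $\cFM(n)$ and an affine homeomorphism $\tau \mapsto \tau_0$ from the closed face $\Phi^{-1}(T)$ of $T(\cA_n)$ onto $T(\cA)$, such that
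$$\pi_\tau(\cA_n)'' \; \cong \; \cR \,\overline{\otimes}\, \pi_{\tau_0}(\cA)'', \qquad \tau \in \Phi^{-1}(T).$$
\end{theorem}

\begin{proof} Take $\cP$ and $\vartheta$ from Proposition~\ref{prop:present}. No $b_\nu$ equals $-1$, as one sees from the traces, so we can take $G$ and $d$ from Proposition~\ref{prop:graph}. There are then real numbers $\alpha_a,\beta_a,\gamma_a$ such that
\begin{equation} \label{eq:affine}
(\tr_d \otimes \sigma)(p_a) = \alpha_a\sigma(E) + \beta_a\sigma(E') + \gamma_a, \qquad a \in V, \; \sigma \in T(\cP),
\end{equation}
and such that the vectors $(\alpha_a)$ and $(\beta_a)$ are linearly independent. Fix an order on $V$. The function
$$\mathrm{Im}\Big(\overline{\textstyle\sum_a \alpha_az_a} \, \textstyle\sum_b \beta_bz_b\Big) = \displaystyle\sum_{a<b} (\alpha_a\beta_b-\alpha_b\beta_a)\,\mathrm{Im}(\bar z_az_b)$$
is not identically zero on $\T^V$. We can therefore choose roots of unity $z_a$ of distinct odd prime orders such that $\sum_a \alpha_az_a$ and $\sum_a \beta_az_a$ are linearly independent over $\R$.

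Let $\cF$ be the face of $\cFM(6)$ from Proposition~\ref{prop:six}. For a trace on $\cC_G$, the sum of the traces of the $p_a$ is at most the number of cliques in the partition, with equality if and only if the trace factors through $M_d(\cP)$. By Proposition~\ref{prop:six}~(iii) we can impose equality, and we obtain a face whose preimage is $T(\cP)$. On this face $\sigma(E)$ and $\sigma(E')$ are moments, by Proposition~\ref{prop:six}~(iii), \eqref{eq:affine} and the choice of the $z_a$. Since
$$\sigma(E') - 2\vartheta\sigma(E) + \vartheta^2 \; \ge \; (\sigma(E)-\vartheta)^2,$$
we can impose $\sigma(E)=\vartheta$ and $\sigma(E')=\vartheta^2$. The preimage of the new face is $T(\cA)$, by Proposition~\ref{prop:present}~(ii). The face itself is a single point $T$, by \eqref{eq:affine} and Proposition~\ref{prop:six}~(ii). Remark~\ref{rem:padding} carries it to every dimension $n \ge 6$, and $\pi_\tau(\cA_n)''$ is a matrix algebra over $\cR \,\overline{\otimes}\, \pi_{\tau_0}(\cA)''$, hence isomorphic to it.
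\end{proof}

\noindent In part (ii) below, and only there, we use the theorem from \cite{MIP} that some II$_1$-factor with separable predual does not embed into $\cR^\omega$.

\begin{corollary} \label{cor:simplex} Let $n \ge 6$, and let $S$ be a non-empty metrizable Choquet simplex.
\begin{enumerate}
\item There is an extreme point $T$ of $\cFM(n)$ such that $\Phi^{-1}(T)$ is affinely homeomorphic to $S$ and consists of hyperlinear traces.
\item There is an extreme point $T$ of $\cFM(n)$ such that $\Phi^{-1}(T)$ is affinely homeomorphic to $S$ and contains no hyperlinear trace. In particular, $\cFMf(n)$ is not dense in $\cFM(n)$.
\item For each II$_1$-factor $M$ with separable predual, there is $T \in \cFM(n)$ such that $M$ embeds into $M_n(N)$, for every ancilla $N$ of $T$.
\end{enumerate}
\end{corollary}

\begin{proof} By \cite{Bla}, $S$ is the trace simplex of a separable unital AF-algebra $\cB$. This algebra has a real structure, since the connecting maps can be chosen to preserve real matrices, and all its traces generate hyperfinite von Neumann algebras. This gives (i).

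By Dixmier's approximation theorem, a II$_1$-factor $M$ with separable predual contains a weakly dense separable unital \Cs{} $\cD$ with a unique trace. Let $\overline\cD$ be the conjugate algebra. Then $\cD \otimes_{\min} \overline\cD$ has a unique trace, and it has the real structure $x \otimes \bar y \mapsto y \otimes \bar x$. Apply Theorem~\ref{thm:main} to $\cB \otimes \cD \otimes_{\min} \overline\cD$. The fibre is affinely homeomorphic to $S$, and $\pi_\tau(\cA_n)''$ contains $M$, for each $\tau$ in the fibre. This gives (iii). Taking $M$ non-embeddable, and using \eqref{eq:MR}, we get (ii).
\end{proof}

\noindent With moments of higher order, the restriction on $n$ disappears.

\begin{corollary} \label{cor:alln} For each $n \ge 2$, there is a finite dimensional subspace $L$ of $\cA_n$ such that every non-empty metrizable Choquet simplex is affinely homeomorphic to a face of $T(\cA_n)$ of the form $\{\tau : \tau|_L = \tau_1|_L\}$, for some $\tau_1 \in T(\cA_n)$.
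\end{corollary}

\begin{proof} For $n = 6$, take $L = \mathrm{span}\{\iota_1(x)\iota_2(y)\}$. The property in question passes to matrix algebras. It also passes from a quotient to the whole algebra, provided that the traces factoring through the quotient are those that vanish on finitely many given elements: add these elements to a lift of $L$.

The algebraic free product $\cB_0 \subseteq \cA_6$ is a finitely presented $^*$-algebra, generated by finitely many symmetries $s_1,\dots,s_d$. The $^*$-algebra $M_d(\cB_0)$ is generated by two unitaries, the cyclic shift and $\mathrm{diag}(\lambda_1s_1,\dots,\lambda_ds_d)$, where the numbers $\pm\lambda_i \in \T$ are distinct. It is finitely presented in these generators as well. Hence $M_d(\cA_6)$ is the quotient of $C^*(\mathbb F_2)$ by a finitely generated ideal, and $C^*(\mathbb F_2)$ has the property.

Let $a,b$ be the generators of $\mathbb F_2$, and let $U = 2^{-1/2}\left(\begin{smallmatrix} 1 & b \\ a & -ab \end{smallmatrix}\right) \oplus 1_{n-2}$. A trace on $\cA_n$ factors through the surjection $\pi_U \colon \cA_n \to M_n(C^*(\mathbb F_2))$ if and only if its models satisfy $2u_{11}u_{11}^*=1$, and $u_{ij} = \sqrt2\,\delta_{ij}u_{11}$ whenever $\max(i,j)>2$. Each of these conditions says that the trace vanishes on a fixed positive element of $\cA_n$.
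\end{proof}

\noindent Corollary~\ref{cor:simplex} fails for $n=2$. The extreme points of $\cFM(2)$ are automorphisms, by \cite{Kum}, and by \eqref{eq:Phi} all entries of a model of an automorphism are multiples of one unitary. The fibre is then a single finite dimensional trace. Theorem~\ref{thm:three} shows that extremal fibres of type II$_1$ appear as soon as $n=3$. It remains open whether every metrizable Choquet simplex is such a fibre, and whether $\cFMf(n)$ is dense in $\cFM(n)$, when $n=3,4,5$.

\end{document}
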